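\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Mh{M_{1/2}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}

\begin{document}
\title{Implications for mSUGRA of a non-discovery of squarks and gluinos up to $10^7$~GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Null results of SUSY searches push mSUGRA to higher masses. The Higgs boson mass and the dark matter relic density have been argued to stop this retreat within the reach of a 100~TeV collider. We investigate where it does stop, using an analytic solution of the renormalization group equations in place of a scan. For the central values of the Standard Model inputs, we find a line of mSUGRA points which reproduce electroweak symmetry breaking, the Higgs boson mass and the thermal relic density up to a gluino mass of about $2\times10^7$~GeV. This is three orders of magnitude above the regions mapped so far. The endpoint is set by the limit on neutrinos from dark matter captured in the Sun. No foreseeable search for squarks, gluinos, sleptons or heavy Higgs bosons can therefore exclude the model.
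\end{abstract}

\section{Introduction}\label{sec:intro}

Supersymmetry (SUSY) relates the Higgs boson mass to the gauge couplings and supplies the Dark Matter (DM) candidate which the Standard Model (SM) lacks. Its most studied version is mSUGRA, also called the CMSSM. It has a common scalar mass $M_0$, gaugino mass $\Mh$ and trilinear coupling $A_0$ at the unification scale, together with $\tan\beta$ and $\mathrm{sign}\,\mu$. With so few parameters, one may hope to exclude it completely.

Bechtle et al.~\cite{Bechtle:2011} showed that SUSY searches with 7~fb$^{-1}$ at 7~TeV could not do so. Their best fit moves to $\Mh=744$~GeV and $\tan\beta=43$, and their upper mass bounds grow with the luminosity. A later fit~\cite{Bechtle:2015} excluded the model at 90\,\%~CL, but it included a discrepancy in $(g-2)_\mu$ which is absent for the present SM prediction~\cite{WP25}. Cohen and Wacker~\cite{Cohen} concluded that the Higgs boson mass and the relic density leave a region which a 100~TeV collider can cover. More recent studies~\cite{GAMBIT,Ellis} find viable points at masses of order 10~TeV. Many of these lie on the focus point strip~\cite{focus} and have a 1.1~TeV higgsino as DM. Ellis et al.~\cite{Ellis} note that for $\tan\beta=5$ this strip leaves their scan range at $\Mh=10$~TeV.

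It is not obvious how far the strip can be followed. At high masses, the Higgs boson mass requires a small $\tan\beta$. A light higgsino with universal soft terms instead puts a \emph{lower} limit on $\tan\beta$. We show that the two conditions remain compatible up to stop masses of $10^8$~GeV, and that the allowed part of the strip ends at
\be\label{eq:main}
\Mh\simeq1.7\times10^7~\mathrm{GeV},\qquad m_{\tilde g}\simeq2.3\times10^7~\mathrm{GeV},\qquad\tan\beta\simeq1.9 .
\ee

The analysis builds on several known results. The solution of the one-loop renormalization group equations (RGEs) goes back to Ref.~\cite{Ibanez}. Symmetry breaking with heavy universal scalars has been studied for split SUSY~\cite{Delgado,BGSS}, which is the limit $\Mh,A_0\ll M_0$ of our calculation and its closest predecessor. The preference of related models for small $\tan\beta$ is discussed in Ref.~\cite{related}. Spectra in which only the higgsinos are light were considered in Refs.~\cite{spread,Nagata}, and it is known that inelastic DM scattering limits their gaugino masses~\cite{Nagata,Pospelov}. Fan and Reece~\cite{Fan} recently discussed such a spectrum at $10^6$--$10^7$~GeV, including the Higgs boson mass. To our knowledge, it has not been shown before that mSUGRA itself produces this spectrum and saturates the limit.

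\section{Model, Inputs and Method}\label{sec:model}

We define the unification scale $M_G$ by $g_1=g_2\equiv g_G$ and the SUSY scale by $M_S^2=m_{q_3}m_{u_3}$. Below $M_S$ the theory is the SM with one Dirac higgsino doublet. We use two-loop RGEs below $M_S$ and one-loop RGEs above. The Higgs quartic coupling is matched at one loop, and the other couplings and the symmetry breaking condition at tree level. The top quark is the only fermion whose Yukawa coupling is kept. All tables are evaluated by hand, without a spectrum generator or a new fit. We write $\kappa=1/(16\pi^2)$, $g'^2=\frac35g_1^2$, $G=g_2^2+g'^2$ and $w=-\cos2\beta$.

\subsection{Couplings below the SUSY scale}\label{sec:low}

The inputs are $m_h=125.20$~GeV, $m_t=172.57$~GeV and $\alpha_s(M_Z)=0.1180$~\cite{PDG}. They are converted to $\overline{\rm MS}$ couplings at $Q=m_t$ with the formulae of Ref.~\cite{Buttazzo}. For $V\supset\lambda|H|^4$ and the SM top Yukawa coupling $g_t$,
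\begin{align}
\gamma_t\equiv\frac{d\ln g_t^2}{d\ln Q}&=2\kappa\Big[\tfrac92g_t^2-8g_3^2-\tfrac94g_2^2-\tfrac{17}{20}g_1^2\Big]+\dots,\label{eq:gt}\\
\beta_\lambda\equiv\frac{d\lambda}{d\ln Q}&=2\kappa\Big[\lambda\big(12\lambda+6g_t^2-\tfrac92g_2^2-\tfrac9{10}g_1^2\big)-3g_t^4+\tfrac38g_2^4+\tfrac3{16}G^2\Big]+\dots\label{eq:lam}
\end{align}
The dots stand for the two-loop SM terms of Ref.~\cite{Buttazzo}, which we include. Above 1~TeV the higgsinos add $(\frac25,\frac23,0)$ to the one-loop gauge coefficients, and $(\frac9{50},\frac9{10},\frac3{10},\frac{49}6)$ to the two-loop coefficients $(b_{11},b_{12},b_{21},b_{22})$.

Tab.~\ref{tab:run} shows the solution, obtained with the trapezoidal rule corrected for curvature. As a check, each step can be repeated with the geometric mean of the derivatives at its two ends. This reproduces $\lambda$ to $10^{-4}$ and $g_t^2$ to 0.2\,\%.

\begin{table}[t]
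\caption{\sl Running couplings of the SM with a higgsino doublet.}\label{tab:run}
\begin{center}
\begin{tabular}{|l|ccc|cc|cc|}\hline
$Q/$GeV & $g_1^{-2}$ & $g_2^{-2}$ & $g_3^{-2}$ & $g_t^2$ & $-\gamma_t$ & $\lambda$ & $-\beta_\lambda$\\\hline
$m_t$ & 4.676 & 2.383 & 0.737 & 0.8702 & 0.1148 & 0.1262 & 0.01983\\
$10^3$ & 4.583 & 2.451 & 0.897 & 0.7254 & 0.0939 & 0.0966 & 0.01427\\
$10^4$ & 4.450 & 2.521 & 1.106 & 0.5969 & 0.0768 & 0.0692 & 0.01000\\
$10^5$ & 4.317 & 2.591 & 1.314 & 0.5072 & 0.0655 & 0.0494 & 0.00735\\
$10^6$ & 4.184 & 2.662 & 1.521 & 0.4404 & 0.0576 & 0.0347 & 0.00555\\
$10^7$ & 4.052 & 2.732 & 1.728 & 0.3885 & 0.0517 & 0.0235 & 0.00424\\
$10^8$ & 3.919 & 2.803 & 1.934 & 0.3467 & 0.0472 & 0.0149 & 0.00326\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Modeling the mSUGRA spectrum}\label{sec:spectrum}

Let $t=\ln(M_G/Q)$, let a dot denote $d/dt$, and set $b_i=(\frac{33}5,1,-3)$ and $c_i=(\frac{13}{15},3,\frac{16}3)$. The SUSY scale lies at $t_S=5(g_1^{-2}-g_2^{-2})/(56\kappa)$, with the couplings taken from Tab.~\ref{tab:run}. The gaugino masses are $M_i=r_i\Mh$, where
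\be
r_i=g_i^2(t)/g_i^2(0)=1-2\kappa b_i\,g_i^2(t)\,t .
\ee
The scalar masses are
\be\label{eq:scalars}
m_f^2=M_0^2+K_f\Mh^2-n_fJ,\qquad K_f=\sum_i\frac{2C_i^f}{b_i}(1-r_i^2).
\ee
Here $C^f_i$ are the quadratic Casimirs, with $C_1^f=\frac35Y_f^2$. We have $n_f=3,2,1$ for $H_u,u_3,q_3$, and $n_f=0$ otherwise. The MSSM top coupling $y$, which equals $g_t/\sin\beta$ at $M_S$, and the quantities $A_t$ and $J$ obey
\begin{align}
\frac{dy^2}{dt}&=2\kappa y^2\Big(\sum_ic_ig_i^2-6y^2\Big),\qquad
\dot A_t=-2\kappa\Big(6y^2A_t+\sum_ic_ig_i^2M_i\Big),\nonumber\\
\dot J&=2\kappa y^2\big(m_{H_u}^2+m_{q_3}^2+m_{u_3}^2+A_t^2\big),\qquad J(0)=0 .\label{eq:rge}
\end{align}

To solve these equations~\cite{Ibanez}, we define
\be
\cE=\prod_ir_i^{-c_i/b_i},\qquad F=\int_0^t\cE\,dt',\qquad h=\sum_i\frac{c_i}{b_i}(1-r_i),\qquad K=\sum_i\frac{c_i}{b_i}(1-r_i^2),
\ee
and the average $\langle f\rangle=F^{-1}\int_0^t\cE f\,dt'$. The first equation gives $y^2=y^2(0)\,\cE/\cD$ with $\cD=1+12\kappa y^2(0)F$. Hence $\dot\cD/\cD=12\kappa y^2$, and
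\be
\rho\equiv1-1/\cD=12\kappa y^2F/\cE<1 .
\ee
With $a=A_0-h\Mh$, the second equation reads $\frac d{dt}[\cD(A_t-a)]=-\dot\cD a$. Therefore $A_t=a-W/\cD$, where $W=\int_0^t\dot\cD a\,dt'=(\cD-1)\langle a\rangle$. Since $K=K_{H_u}+K_q+K_u$, the third equation becomes
\be
\frac d{dt}(6\cD J)=\dot\cD\,(3M_0^2+K\Mh^2+A_t^2)=\dot\cD\,(3M_0^2+K\Mh^2+a^2)-\frac d{dt}\frac{W^2}{\cD}.
\ee
Its solution is $6J=\rho\,\langle3M_0^2+K\Mh^2+a^2\rangle-\rho^2\langle a\rangle^2$. Differentiating $\cE$ shows that $\cE h=t\dot\cE$ and $\cE(K+h^2)=\frac d{dt}(t^2\dot\cE)$. With $\xi=t\cE/F$ we thus have $\langle h\rangle=\xi-1$ and $\langle K+h^2\rangle=\xi h$, and so
\be\label{eq:J}
2J=\rho\Big[M_0^2+P\Mh^2+\tfrac13(1-\rho)\bar A^2\Big],\qquad
P=\frac{\xi h-(\xi-1)^2}3,\qquad\bar A=A_0-(\xi-1)\Mh .
\ee

Up to terms of order $M_Z^2/M_S^2$, electroweak symmetry breaking requires the Higgs mass matrix at $M_S$ to annihilate the vector $(\cos\beta,\sin\beta)$. This fixes $B\mu=(m_{H_d}^2+\mu^2)\cot\beta$ and requires
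\be
(m_{H_d}^2+\mu^2)\cos^2\beta=(m_{H_u}^2+\mu^2)\sin^2\beta .
\ee
Inserting $m_{H_u}^2=m_{H_d}^2-3J$ and Eq.~(\ref{eq:J}), we obtain
\be\label{eq:ewsb}
w=k\,\frac{M_0^2+P\Mh^2+\frac13(1-\rho)\bar A^2}{M_0^2+K_H\Mh^2+\mu^2},\qquad
k=\frac{18\kappa g_t^2\,t_S}{\xi},\qquad\rho=\frac{4k}{3(1+w)},
\ee
where $K_H=K_{H_u}=K_{H_d}$. The coefficients depend only on $M_S$ and are listed in Tab.~\ref{tab:coef}. The only integral, $F$, is evaluated with the five-point Newton--Cotes rule.

\begin{table}[t]
\caption{\sl Coefficients of the mSUGRA spectrum at the SUSY scale.}\label{tab:coef}
\begin{center}\small
\begin{tabular}{|l|cccc|ccc|ccc|}\hline
$M_S/$GeV & $t_S$ & $r_1$ & $r_2$ & $r_3$ & $\xi$ & $k$ & $P$ & $K_H$ & $K_q$ & $K_u$\\\hline
$10^4$ & 27.19 & 0.489 & 0.863 & 1.934 & 2.198 & 0.842 & 1.088 & 0.416 & 2.823 & 2.499\\
$10^5$ & 24.33 & 0.529 & 0.881 & 1.704 & 1.929 & 0.729 & 0.786 & 0.368 & 2.030 & 1.750\\
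$10^6$ & 21.46 & 0.571 & 0.898 & 1.536 & 1.725 & 0.624 & 0.581 & 0.321 & 1.503 & 1.263\\
$10^7$ & 18.60 & 0.616 & 0.914 & 1.409 & 1.565 & 0.526 & 0.434 & 0.276 & 1.126 & 0.926\\
$10^8$ & 15.74 & 0.664 & 0.929 & 1.309 & 1.435 & 0.434 & 0.323 & 0.231 & 0.843 & 0.680\\\hline
\end{tabular}
\end{center}
\end{table}

The first row allows a comparison with a full numerical calculation. For $A_0=0$, $\mu\to0$ and $w\to1$, Eq.~(\ref{eq:ewsb}) gives $M_0=2.1\,\Mh$ at $\Mh=4.7$~TeV. Ref.~\cite{Ellis} finds the strip at $M_0\simeq2.2\,\Mh$ for $\Mh=5$~TeV and $\tan\beta=40$. The difference corresponds to a change of 2\,\% in $k$.

\subsection{Higgs boson mass}\label{sec:higgs}

The measured $m_h$ is reproduced if $\lambda(M_S)$ in Tab.~\ref{tab:run} equals
\be\label{eq:match}
\lambda_{\rm SUSY}=\lambda_0+\Delta\lambda,\qquad\lambda_0=\tfrac18Gw^2,\qquad\Delta\lambda=\tfrac12\kappa\,(T_r+T_s+T_\chi).
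\ee
We write $\ell_f=\ln(m_f^2/M_S^2)$, $\ell_i=\ln(M_i^2/M_S^2)$ and $X=A_t^2/M_S^2$. For negligible $\mu$, the heavy Higgs doublet has $m_A^2=m_{H_d}^2/\sin^2\beta$. The scheme conversion and the scalar loops are given in Eqs.~(9) and (10) of Ref.~\cite{BGSS}. With $\ell_{u_3}=-\ell_{q_3}$ they read
\begin{align}
T_r={}&-\tfrac14g'^4-\tfrac12g'^2g_2^2-\big(\tfrac34-\tfrac16w^2\big)g_2^4,\\
T_s={}&6g_t^4X\big(1-\tfrac1{12}X\big)-\tfrac14(3w+w^2)\,g_t^2GX-\tfrac32wg_t^2(g_2^2-g_1^2)\ell_{q_3}-\tfrac3{16}G^2\sin^24\beta\nonumber\\
&+\frac{w^2}{300}\sum_{\rm gen.}\Big[25g_2^4(3\ell_q+\ell_l)+3g_1^4(\ell_q+8\ell_u+2\ell_d+3\ell_l+6\ell_e)\Big]\nonumber\\
&+\frac{\ell_A}{4800}\Big[261g_1^4+630g_1^2g_2^2+1325g_2^4-225G^2\cos8\beta\nonumber\\
&\qquad\qquad-4(9g_1^4+90g_1^2g_2^2+175g_2^4)\cos4\beta\Big].
\end{align}
We have set the loop functions multiplying $X$ to one. All points in Sec.~\ref{sec:results} have $1<m_{q_3}/m_{u_3}<1.25$ and $X<0.25$, for which this changes $\Delta\lambda$ by less than $10^{-4}$.

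The gaugino term is needed for $\mu\to0$. The one-loop potential is $-\kappa\int z\,dz\,(\ln\det_N+2\ln\det_C)$, where $z$ is the squared Euclidean momentum. The neutralino and chargino determinants are
\begin{align}
{\det}_N&\propto\Big|1+\frac{|H|^2}{2i\sqrt z}\Big(\frac{g'^2}{M_1-i\sqrt z}+\frac{g_2^2}{M_2-i\sqrt z}\Big)\Big|^2,\nonumber\\
{\det}_C&=z(z+M_2^2)+z\,g_2^2|H|^2+\tfrac14g_2^4|H|^4(1-w^2).
\end{align}
The $|H|^4$ term, integrated in the $\overline{\rm MS}$ scheme, gives the first line of
\begin{align}
T_\chi={}&-\tfrac12g_2^4\big[1+5\ell_2+2(1-w^2)(1-\ell_2)\big]-\tfrac12g'^4(1+\ell_1)-g'^2g_2^2\Big[\frac{M_2\ell_2-M_1\ell_1}{M_2-M_1}-1\Big]\nonumber\\
&+2\lambda_0\big[3g_2^2(\ell_2-\tfrac12)+g'^2(\ell_1-\tfrac12)\big]-\tfrac13w^2g_2^4\ell_2 .
\end{align}
The second line contains the Higgs wave function correction and the wino threshold of $g_2$. These are the $\mu\to0$ limits of the corresponding terms in Eqs.~(11) and (13) of Ref.~\cite{BGSS}, with the higgsino logarithm already resummed in Tab.~\ref{tab:run}.

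\subsection{Dark matter observables}\label{sec:dm}

We assume a standard thermal history, with the neutralino making up all of the DM. A pure higgsino has the observed relic density $\Omega_\chi$ at a mass of 1.1~TeV~\cite{relic}. The gauginos induce dimension-five operators which split its two neutral states by~\cite{Nagata}
\be\label{eq:delta}
\delta=\eta\,\frac{v^2}4\Big(\frac{g'^2}{M_1}+\frac{g_2^2}{M_2}\Big)=\frac25\,\frac{\eta\,g_G^2v^2}{\Mh},\qquad
\ln\eta=-\kappa\int_{1\,\rm TeV}^{M_S}(6g_t^2+4\lambda-3g_2^2)\,d\ln Q .
\ee
Here $v=246$~GeV and $g_G^2=g_2^2/r_2$. The factor $\eta$ describes the running of the operators, which is the same as for the neutrino mass operator~\cite{Antusch}. Tab.~\ref{tab:run} gives $\eta=0.92$, $0.90$, $0.88$ and $0.86$ for $M_S=10^5,\dots,10^8$~GeV.

For small $\delta$, inelastic $Z$ exchange captures higgsinos in the Sun. Pospelov and Ramani~\cite{Pospelov} find that the IceCube data then require $\delta>506$~keV for the thermal higgsino. Other assumptions on the solar composition and on the cooling of the captured particles move this limit by about 10\,\%~\cite{Pospelov,Wu}.

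\section{Results}\label{sec:results}

We treat $\mu$ as an input and $\tan\beta$ as an output. This covers the same parameter space as the usual choice, but it avoids computing a small $\mu^2$ as the difference of very large terms. We choose $\mu$ such that the physical higgsino mass is 1.1~TeV. The gaugino loop contribution to this mass is of order $\kappa g_2^2M_2$. Hence $\mu^2/\Mh^2<10^{-3}$ for $M_S\ge10^5$~GeV, and $\mu$ can be dropped from Eq.~(\ref{eq:ewsb}).

Since $P>K_H$ and $\rho<1$, Eq.~(\ref{eq:ewsb}) then implies
\be\label{eq:floor}
w>k,\qquad\lambda_0>\tfrac18Gk^2
\ee
for all $M_0$, $\Mh$ and $A_0$. This is the lower limit on $\tan\beta$ mentioned in Sec.~\ref{sec:intro}. At tree level, the strip would end where the measured $\lambda$ falls below $Gk^2/8$. Between $10^5$ and $10^8$~GeV, $\lambda$ drops by more than a factor of three. However, $k$ drops as well, because $g_t$ decreases and the running from $M_G$ becomes shorter. For $M_S=10^5,\dots,10^8$~GeV the tables give
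\be
\frac{8\lambda}{Gk^2}=1.42,\quad1.37,\quad1.32,\quad1.24 .
\ee
The two effects nearly cancel, and the limit is not reached.

To construct explicit solutions we set $A_0=(\xi-1)\Mh$, so that $\bar A=0$, and write $w=\omega k$. Eq.~(\ref{eq:ewsb}) is solved by
\be\label{eq:family}
\frac{M_0^2}{\Mh^2}=\frac{P-K_H}{\omega-1}-K_H,\qquad J=\frac{2w}{3(1+w)}\,m_{H_d}^2,\qquad A_t=(\xi-1-h)\Mh .
\ee
For $1.05\le\omega\le1.30$ and the four scales above, we have $M_0^2>0$, $w<1$ and $\rho<0.6$. Furthermore $J<m_{H_d}^2/3$ and $K_q,K_u>K_H$, so all squared masses in Eq.~(\ref{eq:scalars}) are positive. The condition $m_{q_3}m_{u_3}=M_S^2$ fixes $\Mh$.

This leaves Eq.~(\ref{eq:match}) as a single continuous equation for $\omega$. Tab.~\ref{tab:bracket} shows that $\lambda_{\rm SUSY}-\lambda$ changes sign within the interval at each scale, so a solution exists. It is found by iterating $w^2=8(\lambda-\Delta\lambda)/G$. The resulting points are listed in Tab.~\ref{tab:points}.

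\begin{table}[t]
\caption{\sl The quartic coupling required by $m_h$ lies between the mSUGRA predictions at the two ends of the family in Eq.~(\ref{eq:family}). The last two columns refer to the solution.}\label{tab:bracket}
\begin{center}
\begin{tabular}{|l|ccc|cc|}\hline
$M_S/$GeV & $\lambda_{\rm SUSY}(\omega=1.05)$ & $\lambda(M_S)$ & $\lambda_{\rm SUSY}(\omega=1.30)$ & $\omega$ & $\Delta\lambda$\\\hline
$10^5$ & 0.0397 & 0.0494 & 0.0598 & 1.180 & $+0.0008$\\
$10^6$ & 0.0285 & 0.0347 & 0.0427 & 1.170 & $+0.0001$\\
$10^7$ & 0.0197 & 0.0235 & 0.0294 & 1.159 & $-0.0005$\\
$10^8$ & 0.0128 & 0.0149 & 0.0191 & 1.148 & $-0.0009$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[t]
\caption{\sl mSUGRA points which reproduce $M_Z$, $m_h$ and $\Omega_\chi$. Masses are in GeV, and $m_{\tilde g}$ is the running mass $M_3$. The last point is excluded by the limit on $\delta$.}\label{tab:points}
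\begin{center}
\begin{tabular}{|l|cccc|cc|}\hline
$M_S$ & $M_0$ & $\Mh$ & $\tan\beta$ & $A_0$ & $m_{\tilde g}$ & $\delta/$MeV\\\hline
$10^5$ & $8.5\times10^4$ & $6.1\times10^4$ & 3.65 & $5.6\times10^4$ & $1.0\times10^5$ & 160\\
$10^6$ & $7.9\times10^5$ & $7.2\times10^5$ & 2.53 & $5.2\times10^5$ & $1.1\times10^6$ & 13\\
$10^7$ & $7.3\times10^6$ & $8.6\times10^6$ & 2.03 & $4.9\times10^6$ & $1.2\times10^7$ & 0.99\\\hline
$10^8$ & $6.5\times10^7$ & $1.0\times10^8$ & 1.73 & $4.5\times10^7$ & $1.4\times10^8$ & 0.078\\\hline
\end{tabular}
\end{center}
\end{table}

As an example, the solution at $M_S=10^7$~GeV has $w=0.610$. In units of $\Mh^2$, it has $M_0^2=0.72$, $J=0.252$, $m_{q_3}^2=1.595$, $m_{u_3}^2=1.143$, $m_A^2=1.237$ and $A_t^2=0.222$. This gives $T_r=-0.125$, $T_s=0.074$ and $T_\chi=-0.092$. Thus $\lambda_{\rm SUSY}=0.02392-0.00045=0.0235$, as required.

The solution $\omega$ is linear in $\ln M_S$ to within $0.001$, and we interpolate between the rows to obtain a line of models. Along this line $\lambda$ is positive below $M_S$. Also $A_t^2<M_S^2/4$, far inside the usual bound $A_t^2<3(m_{q_3}^2+m_{u_3}^2+m_{H_u}^2+\mu^2)$ against color breaking minima. The points meet the requirements under which Ref.~\cite{Cohen} mapped the model. Yet already at $M_S=10^6$~GeV the lightest sparticle other than the higgsinos is a bino of 400~TeV.

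The other observables of the global fits do not distinguish these points from the SM. The heavy states decouple, and their contribution to $(g-2)_\mu/2$ is below $10^{-13}$. The higgsinos are beyond the reach of the LHC, and they change electroweak observables at relative order $\kappa g_2^2M_W^2/(1.1~\mathrm{TeV})^2\sim10^{-5}$. Their coupling to the Higgs boson is at most $2\delta/v$, or about $10^{-3}$. Both this coupling and the electroweak loops~\cite{Hill} give elastic cross sections of at most about $10^{-48}$~cm$^2$, well below the LZ limit~\cite{LZ}. Up to these negligible shifts, the minimal $\chi^2$ of mSUGRA therefore obeys
\be\label{eq:chi2}
\chi^2_{\min}(\text{mSUGRA, including }\Omega_\chi)\le\chi^2(\text{SM, omitting }\Omega_\chi).
\ee
This remains true after adding null searches for squarks, gluinos, sleptons, electroweak gauginos and heavy Higgs bosons, at any luminosity and for any mass reach up to several $10^6$~GeV. It extends the conclusion of Ref.~\cite{Bechtle:2011} from the first LHC run to every proposed collider. The retreat now leads to small values of $\tan\beta$, since it is driven by $m_h$ and no longer by $(g-2)_\mu$.

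The retreat does have an end. For $\Mh\gtrsim10^7$~GeV, the bino and the wino are far above the unitarity limit of a few hundred TeV for a thermal relic~\cite{Griest}. The DM must then be a higgsino. Unless a further scalar is tuned down to the TeV scale, its mass is 1.1~TeV. Universality gives the two terms in Eq.~(\ref{eq:delta}) a fixed ratio, and $\delta>506$~keV with $\eta g_G^2\simeq0.35$ implies
\be\label{eq:upper}
\Mh<\frac25\,\frac{\eta\,g_G^2v^2}{506~\mathrm{keV}}\simeq1.7\times10^7~\mathrm{GeV}.
\ee
The other parameters enter only through the slow dependence of $\eta g_G^2$ on $M_S$. For $M_0$ far above $10\,\Mh$ the coefficient would receive further logarithmic corrections, which we have not computed. The line reaches the bound at $M_S\simeq1.8\times10^7$~GeV, between the last two rows of Tab.~\ref{tab:points}. Interpolation gives $M_0\simeq1.3\times10^7$~GeV, $A_0\simeq9\times10^6$~GeV and the values in Eq.~(\ref{eq:main}). The upper bound is therefore attained.

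These results hold at the perturbative order stated in Sec.~\ref{sec:model}, and we can only estimate the higher orders. The main omission is the next order in Eq.~(\ref{eq:ewsb}). Its natural size is a few times $\kappa g_3^2$ or $\kappa y^2$, in line with the 2\,\% found in Sec.~\ref{sec:spectrum}. All sign changes in Tab.~\ref{tab:bracket} persist if the right-hand side of Eq.~(\ref{eq:ewsb}) is changed by up to 5\,\%.

The SM inputs matter more. From the linearized Eqs.~(\ref{eq:gt}) and (\ref{eq:lam}) we estimate that $\lambda(10^7~\mathrm{GeV})$ falls by $0.004$--$0.005$ per GeV of $m_t$, and that the quoted errors on $m_t$ and $\alpha_s$ amount to about $0.002$. The margin $\lambda-\lambda_{\rm SUSY}(\omega=1.05)$ is $0.010$, $0.006$ and $0.004$ at $10^5$, $10^6$ and $10^7$~GeV. The last decade of the line is thus less secure than the rest. A top quark heavier by somewhat less than 1~GeV would remove the solution at $10^7$~GeV. Eq.~(\ref{eq:upper}) itself is uncertain by about 15\,\%, mostly from the solar limit.

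Finally, the points are strongly fine-tuned, and they need $B\gg M_0$, which the definition of the model allows. The three squared gauge couplings agree within 3\,\% at $M_G$, which is $1\times10^{15}$ to $4\times10^{15}$~GeV on the allowed part of the line. An embedding in a specific unified theory would have to address proton decay at this low scale. If universality is imposed above $M_G$, then $k$ at $M_S=10^7$~GeV grows by about 3\,\% per unit of $\ln Q$.

\section{Conclusions}\label{sec:conclusions}

We have followed the focus point strip of mSUGRA analytically to masses far above the range of the global fits. The lower limit on the Higgs quartic coupling from universality falls with the SUSY scale almost as fast as the measured coupling. As a result, the model reproduces the Higgs boson mass and the relic density with $M_0$, $\Mh$ and $A_0$ of similar size over three further decades in mass.

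For the central SM inputs, the gluino can be as heavy as about $2\times10^7$~GeV, with $\tan\beta\simeq2$. This upper bound comes from solar neutrino data. Neither searches for the heavy sparticles nor measurements of the Higgs couplings can exclude the model in the foreseeable future.

An exclusion of mSUGRA therefore has to rule out the 1.1~TeV higgsino itself. Gamma-ray line searches have begun to probe it for some models of the Galactic halo~\cite{HESS}. Because of this dependence on the halo we have not included them in Eq.~(\ref{eq:chi2}). Stronger limits of this kind, or a multi-TeV lepton collider, would test the whole line at once.

\end{document}
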